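\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathcal T}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Two measurements determine every planar defect]{Two boundary measurements determine every compact defect in a planar conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

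\begin{abstract}
We prove that two boundary measurements determine an arbitrary compact defect in a planar conductor with bounded measurable conductivity, up to the null sets of Ahlfors and Beurling, which no measurement detects. The defect may have insulating and perfectly conducting parts, and nothing is assumed on their regularity or on the number of their components. We also show that a single measurement, which is known to determine finitely many cavities, does not determine the cavities of a general defect. This completes the uniqueness theorems of Friedman and Vogelius, Alessandrini and Diaz Valenzuela, Kim and Seo, and Belhachmi and Bucur.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper settles the uniqueness question in the planar inverse crack problem for arbitrary compact defects. We show that two measurements distinguish any two defects that the full Neumann-to-Dirichlet map distinguishes, and we identify the pairs of defects for which this happens.

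Let $\DD\subset\R^2$ be the unit disc and let $A$ be a real measurable $2\times2$ matrix, not necessarily symmetric, such that for some $\lambda\geq1$,
$$
\lambda^{-1}|\xi|^2\leq A(x)\xi\cdot\xi\quad\text{and}\quad|A(x)\xi|\leq\lambda|\xi|
$$
for all $\xi\in\R^2$ and a.e.\ $x\in\DD$. This class is invariant under bi-Lipschitz changes of variables, so the results below extend to bounded simply connected Lipschitz domains.

A \emph{defect} is a pair $(I,C)$ of disjoint compact subsets of $\DD$, possibly empty, such that
$$
D=\DD\setminus K\text{ is connected, where }K=I\cup C.
$$
The set $I$ is insulating and the set $C$ is perfectly conducting.

For an open set $U$, let $L^{1,2}(U)$ be the space of real functions $\varphi\in W^{1,2}_{\loc}(U)$ with $\nabla\varphi\in L^2(U)$. A function on $U$ is \emph{flat near} a set $E$ if there are an open set $N\supset E$ and a locally constant function on $N$ that agrees with it a.e.\ in $N\cap U$. For $E=I$ or $E=C$, we denote by $V_E$ the closure in $L^{1,2}(D)$, for the seminorm $\|\nabla\varphi\|_{L^2(D)}$, of the functions that are flat near $E$.

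A \emph{current} is a function $g\in L^2(\partial\DD)$ with zero mean. Its \emph{potential} is the function $u\in V_C$, given up to a constant by the Lax--Milgram theorem, such that
\begin{equation}\label{eq:weak}
\int_D A\nabla u\cdot\nabla\varphi=\int_{\partial\DD}g\varphi\quad\text{for all }\varphi\in V_C.
\end{equation}
For smooth data this says that $\divv(A\nabla u)=0$ in $D$, that no current crosses $\partial I$, and that $u$ is constant, with zero net flux, on each component of $C$.

Fix a nonempty open arc $\Gamma\subset\partial\DD$. The \emph{measurement} for $g$ is the trace of $u$ on $\Gamma$, modulo constants. The inverse crack problem asks whether finitely many measurements determine the defect when $A$ is known.

A nonzero current is \emph{simple} if it is nonnegative on an arc and nonpositive on the complementary arc. A pair $(g^1,g^2)$ is \emph{admissible} if $\theta_1g^1+\theta_2g^2$ is simple for every $\theta\in\R^2\setminus\{0\}$. One example is $(\cos t,\sin t)$. Another is $(\eta_0-\eta_1,\eta_0-\eta_2)$, where $\eta_0,\eta_1,\eta_2\geq0$ have unit mass and are supported in three disjoint arcs.

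The problem was introduced by Friedman and Vogelius \cite{FV}. They proved that two measurements determine one smooth crack, and that one measurement does not. Bryan and Vogelius \cite{BV} determined $n$ cracks from $n+1$ measurements. Alessandrini and Diaz Valenzuela \cite{ADV} and Kim and Seo \cite{KS} reduced this number to two for any finite collection of cracks, and \cite{ADV} allows bounded measurable anisotropic conductivities. Alessandrini and Rondi \cite{AR1,AR2} used quasiconformal mappings to obtain stability estimates for cracks and for finitely many cavities. In the latter case one measurement is enough.

For infinitely many components, the most general result known to us is due to Belhachmi and Bucur \cite{BB}. They proved identifiability of insulating defects by two measurements under a pointwise regularity condition at the boundary of $D$. Their class includes some sets with infinitely many components and some totally disconnected sets. To our knowledge, the case of arbitrary compact sets has remained open.

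In this generality some defects are invisible, and they have to appear in the statement. For a compact set $E$, let $\TT(E)$ be the space of functions in $C_c^\infty(\R^2)$ that are flat near $E$.

\begin{definition}\label{def:negligible}
A compact set $E\subset\R^2$ is \emph{negligible} if it has zero area, it is totally disconnected, and $\TT(E)$ is dense in $W^{1,2}(\R^2)$. An arbitrary set is negligible if all its compact subsets are.
\end{definition}

By a theorem of Hedberg \cite{Hed}, the negligible compact sets are the removable sets for holomorphic functions with finite Dirichlet integral. These are the sets negligible for extremal distance of Ahlfors and Beurling \cite{AB}. They include all compact sets of zero length, so they may have positive capacity. Our proofs use only Definition~\ref{def:negligible}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(g^1,g^2)$ be an admissible pair, and let $(I,C)$ and $(\wt I,\wt C)$ be two defects. The following are equivalent:
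\begin{enumerate}
\item[(a)] The two defects give the same measurements for $g^1$ and $g^2$.
\item[(b)] The sets $I\setminus\wt I$, $\wt I\setminus I$, $C\setminus\wt C$ and $\wt C\setminus C$ are negligible.
\item[(c)] For every current, the two potentials agree on $\partial\DD$ up to a constant.
\end{enumerate}
\end{theorem}

Note that (b) involves neither the matrix nor the currents. Note also that the type of the defect need not be known in advance.

We say that a defect is \emph{reduced} if $K\cap\overline B$ is not negligible for any disc $B$ centered at a point of $K$. This holds, for instance, when the nondegenerate components of $K$ are dense in $K$, and when $K\cap B$ has positive area for all such discs. If $x\in I\setminus\wt I$, then $K\cap\overline B\subset I\setminus\wt I$ for small discs $B$ centered at $x$, and similarly for the other three sets in (b). Thus we obtain the following.

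\begin{coro}
Two reduced defects that give the same measurements for an admissible pair are equal.
\end{coro}

The defect has to be closed for such a result to hold. In the coated disc assemblage of Hashin and Shtrikman \cite{HS}, countably many disjoint circular holes give the same measurements for $\cos t$ and $\sin t$ as a single concentric hole. The closure of the union of these holes disconnects $\DD$.

Let us describe the proof of Theorem~\ref{thm:main}. A potential and its stream function become the real and imaginary parts of a holomorphic function after a quasiconformal change of variables. For a simple current we show that this function is univalent, whatever the defect. This is a version of the classical slit mapping theorem, see \cite{SO}, and it implies that two defects satisfying (a) differ by totally disconnected sets.

When $A$ is the identity, the passage from there to (b) is close to the characterization of null sets by horizontal and vertical slit mappings in \cite{AB}. For a general matrix, the change of variables depends on the current, and the two slit mappings live in different conformal structures. We overcome this by showing that every local solution is a Lipschitz function of the two potentials, see Lemma~\ref{lem:lipschitz}.

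We now turn to a single measurement. A crack along a streamline is then invisible, so the question is whether the defect is determined up to zero area. The classical result on cavities extends as follows.

\begin{theorem}\label{thm:countable}
Let $(I,\emptyset)$ and $(\wt I,\emptyset)$ be defects with at most countably many components. If they give the same measurement for one nonzero current, then $I\setminus\wt I$ and $\wt I\setminus I$ have zero area.
\end{theorem}

In contrast with Theorem~\ref{thm:main}, here the restriction on the components cannot be removed.

\begin{theorem}\label{thm:example}
Let $A$ be the identity. There are a smooth simple current and two defects $(I,\emptyset)$ and $(\wt I,\emptyset)$ whose potentials agree near $\partial\DD$, and such that both $I\setminus\wt I$ and $\wt I\setminus I$ have interior points.
\end{theorem}

In this example the steps of a devil's staircase are distributed between the two defects, so that their union separates the disc although neither of them does. Theorems~\ref{thm:main} and \ref{thm:countable} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:example} in Section~\ref{sec:example}.

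\section{Preliminaries}

\subsection{Notation}

\begin{itemize}
\item We identify $\R^2$ with $\C$, and $*$ denotes the counterclockwise rotation by a right angle.
\item We write $\{\varphi,\psi\}=\det(\nabla\varphi,\nabla\psi)=*\nabla\varphi\cdot\nabla\psi$.
\item For a function $\psi$ on $\partial\DD$, $\psi'$ is its counterclockwise tangential derivative.
\item A \emph{collar} is an annulus $\{r<|x|<1\}$ whose closure misses the defects under consideration.
\item We write $a\lesssim b$ if $a\leq cb$ for a constant $c$, and $a\lesssim_\kappa b$ if $c$ may depend on a parameter $\kappa$.
\end{itemize}

We will use three standard facts about an open set $U\subset\R^2$.

\begin{enumerate}
\item[(F1)] If $\varphi,\psi\in W^{1,2}_{\loc}(U)$ and $\nabla\varphi$ has compact support in $U$, then $\int_U\{\varphi,\psi\}=0$. Indeed, we may multiply $\psi$ by a cutoff equal to $1$ near $\supp\nabla\varphi$, and then mollify.

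\item[(F2)] Let $F\in L^2(U;\R^2)$ be orthogonal to $\nabla\varphi$ whenever $\varphi\in C_c^\infty(\R^2)$ and $\nabla\varphi$ has compact support in $U$. Then $*F$ is the gradient of a function in $L^{1,2}(U)$. Indeed, $*F$ is closed, and its period along a smooth Jordan curve in $U$ vanishes, as one sees by taking for $\varphi$ a mollified indicator of the interior of the curve.

\item[(F3)] If $Z$ is relatively closed in $U$ and contains no nondegenerate continuum, then $Z$ has a base of compact relatively open sets, and $U\setminus Z$ is dense in $U$. If $U$ is connected, so is $U\setminus Z$. See \cite[Chapters II and IV]{HW}.
\end{enumerate}

\subsection{The energy spaces}

Fix a defect $(I,C)$. Since $D$ is connected, if $\nabla\varphi_n\to\nabla\varphi$ in $L^2(D)$, then after adding constants $\varphi_n\to\varphi$ in $W^{1,2}_{\loc}(D)$ and in $W^{1,2}$ of a collar. We always normalize approximating sequences in this way. In particular, $V_I$ and $V_C$ are stable under composition with $C^1$ functions with bounded derivative.

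The defect does not contribute to Green's formula between these two spaces.

\begin{lemma}\label{lem:green}
If $\varphi\in V_C$ and $\psi\in V_I$, then
$$
\int_D\{\varphi,\psi\}=\int_{\partial\DD}\varphi\,\psi',
$$
where the right-hand side is the pairing between $H^{1/2}$ and $H^{-1/2}$.
\end{lemma}

\begin{proof}
By continuity we may assume that $\varphi$ is flat near $C$ and $\psi$ is flat near $I$. The formula is the usual one when $\varphi$ is supported in a collar, so we may also assume that $\varphi$ vanishes near $\partial\DD$. Let $\chi\in C_c^\infty(\DD\setminus C)$ equal $1$ near $I$ and be supported in the neighborhood where $\psi$ is flat. Then $\{\chi\varphi,\psi\}=0$ a.e. The gradient of $(1-\chi)\varphi$ has compact support in $D$, and (F1) concludes the proof.
\end{proof}

\subsection{Negligible sets}

A partition of unity shows that the union of two disjoint negligible compact sets is negligible. We need the following local form of Definition~\ref{def:negligible}.

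\begin{lemma}\label{lem:flatten}
Let $Z$ be a negligible relatively closed subset of an open set $U$. Let $\psi\in W^{1,2}_{\loc}(U)$ be flat near $Z\setminus Z'$ for some compact set $Z'\subset Z$. Then there are functions $\eta$ with compact support in $U$ and arbitrarily small $W^{1,2}$ norm such that $\psi+\eta$ is flat near $Z$.
\end{lemma}

\begin{proof}
By (F3) there is a compact relatively open set $E\subset Z$ containing $Z'$. Take $\chi\in C_c^\infty(U)$ equal to $1$ near $E$ and with support disjoint from $Z\setminus E$. Choose $\varphi_n\in\TT(E)$ converging to $\psi$ in $W^{1,2}$ of a neighborhood of $\supp\chi$, and set $\eta=\chi(\varphi_n-\psi)$.
\end{proof}

\section{Quasiconformal mappings}

\subsection{Factorization of complex potentials}

A \emph{complex potential} in a domain $U$ is a function $f=u+iv\in W^{1,2}_{\loc}(U)$ with
$$
\nabla v=*A\nabla u\quad\text{a.e.\ in }U.
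$$
Complex potentials form a real vector space. In a disc, their real parts are the solutions of $\divv(A\nabla u)=0$, and their imaginary parts are the solutions of $\divv(A^*\nabla v)=0$, where $A^*=A^T/\det A$. We have
\begin{equation}\label{eq:bracket}
\{\varphi,v\}=A\nabla u\cdot\nabla\varphi,\qquad J_f=\{u,v\}=A\nabla u\cdot\nabla u.
\end{equation}
Hence $|Df|^2\lesssim_\lambda J_f$, and $f$ solves a Beltrami equation $\bar\partial f=\mu\,\partial f$ with $\|\mu\|_\infty<1$. The coefficient $\mu$ depends on $f$. The measurable Riemann mapping theorem and Stoilow's factorization give the next result, see \cite[Theorems 5.3.4 and 5.5.1, Section 16.1]{AIM} and also \cite[Section 4]{GM}.

\begin{theorem}\label{thm:stoilow}
Every complex potential in a domain $U$ has the form $f=H\circ\phi$, with $\phi$ a quasiconformal homeomorphism of $\C$ and $H$ holomorphic in $\phi(U)$. In particular, a nonconstant $f$ is continuous and open, it obeys the argument principle, $J_f>0$ a.e., and
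$$
\int_U\rho(f)J_f=\int_{\R^2}\rho\,N_f
$$
for every Borel function $\rho\geq0$, where $N_f(w)$ is the number of preimages of $w$.
\end{theorem}

\subsection{Univalent pairs}

We say that complex potentials $f^j=u^j+iv^j$, $j=1,2$, form a \emph{univalent pair} in $U$ if
$$
f^\theta=\theta_1f^1+\theta_2f^2\quad\text{is injective in $U$ for every }\theta\in\R^2\setminus\{0\}.
$$
We then write $\mathbf u=(u^1,u^2)$ and $\mathbf v=(v^1,v^2)$. Such linear families of quasiconformal mappings are studied in \cite{AN,BDIS}, and the first assertion below is known from there.

\begin{lemma}\label{lem:lipschitz}
Let $(f^1,f^2)$ be a univalent pair in $U$. Then $\mathbf u$ and $\mathbf v$ are injective. Moreover, let $B$ be a disc with $\overline{2B}\subset U$, and let $F$ be a complex potential in a neighborhood of $\overline{2B}$. Then there are Lipschitz functions $\Lambda_1,\Lambda_2:\R^2\to\R$ such that
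$$
\real F=\Lambda_1(\mathbf u)\quad\text{and}\quad\imag F=\Lambda_2(\mathbf v)\quad\text{in }B.
$$
\end{lemma}

\begin{proof}
For $x\neq y$, the linear map $\theta\mapsto f^\theta(x)-f^\theta(y)$ is injective, and so it is a bijection from $\R^2$ onto $\C$. Its real and imaginary parts are therefore nonzero, which proves the first assertion.

Let $x\neq y$ belong to $B$, and choose $\theta$ with
\begin{equation}\label{eq:theta}
F(x)-F(y)=f^\theta(x)-f^\theta(y).
\end{equation}
Let $m>0$ be the minimum of $|f^\vartheta(z)-f^\vartheta(z')|$ over $|\vartheta|=1$, $z\in\partial(2B)$ and $z'\in\overline B$. Suppose that $m|\theta|>2\sup_{2B}|F|$. Then
$$
|F-F(x)|<|f^\theta-f^\theta(x)|\quad\text{on }\partial(2B).
$$
By the argument principle, the complex potential $f^\theta-F$ takes the value $f^\theta(x)-F(x)$ exactly once in $2B$. This contradicts \eqref{eq:theta}.

Thus $|\theta|\leq M$ with $M$ independent of $x$ and $y$, and \eqref{eq:theta} gives
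$$
|\real F(x)-\real F(y)|\leq M|\mathbf u(x)-\mathbf u(y)|.
$$
The same holds for $\imag F$ and $\mathbf v$. It remains to extend the resulting Lipschitz functions from $\mathbf u(B)$ and $\mathbf v(B)$ to $\R^2$.
\end{proof}

As a consequence, negligibility can be tested on two functions.

\begin{lemma}\label{lem:test}
Let $(f^1,f^2)$ be a univalent pair in $U\subset\DD$, and let $E\subset U$ be compact, totally disconnected and of zero area. Suppose that $u^1$ and $u^2$ are limits in $W^{1,2}_{\loc}(U)$ of functions that are flat near $E$. Then $E$ is negligible. The same holds with $v^1,v^2$ in place of $u^1,u^2$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the closure in $W^{1,2}_0(\DD)$ of the functions that are flat near $E$. By mollification and a cutoff, it suffices to prove that $\mathcal R=W_0^{1,2}(\DD)$.

For $h\in C_c^\infty(\DD\setminus E)$, let $w\in W^{1,2}_0(\DD)$ solve $-\divv(A\nabla w)=h$. Since $E$ has zero area, these $h$ are dense in $L^2(\DD)$, and hence in $W^{-1,2}(\DD)$. The corresponding $w$ are therefore dense in $W_0^{1,2}(\DD)$, and we only have to show that each of them belongs to $\mathcal R$.

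By (F3), split $E$ into finitely many disjoint compact sets $E_l$, each contained in a disc $B_l$ with $\overline{2B_l}\subset U\setminus\supp h$. Choose $\chi_l\in C_c^\infty(B_l)$ with disjoint supports and $\chi_l=1$ near $E_l$. By Lemma~\ref{lem:lipschitz}, $w=\Lambda_l(\mathbf u)$ in $B_l$ with $\Lambda_l$ Lipschitz. Let $\mathbf u_n\to\mathbf u$ be the given approximations. The functions
$$
w_n=\Big(1-\sum_l\chi_l\Big)w+\sum_l\chi_l\Lambda_l(\mathbf u_n)
$$
are flat near $E$, are bounded in $W_0^{1,2}(\DD)$, and converge to $w$ in $L^2$. Since $\mathcal R$ is weakly closed, $w\in\mathcal R$.

For $v^1,v^2$ we repeat the argument with $A^*$ in place of $A$.
\end{proof}

\section{The complex potential of a defect}

Throughout this section $(I,C)$ is a defect, $g$ is a nonzero current and $u$ is its potential. By \eqref{eq:weak}, $u$ is not constant.

\subsection{The stream function}

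\begin{lemma}\label{lem:stream}
There is $v\in V_I$ such that $f=u+iv$ is a complex potential in $D$ and $v'=g$ on $\partial\DD$.
\end{lemma}

\begin{proof}
The test functions in (F2), with $U=D$, belong to $V_C$ and vanish near $\partial\DD$. By \eqref{eq:weak} there is thus $v\in L^{1,2}(D)$ with $\nabla v=*A\nabla u$. Testing \eqref{eq:weak} with functions supported in a collar and using \eqref{eq:bracket}, we get $v'=g$.

To see that $v\in V_I$, take $\chi,\chi_1\in C_c^\infty(\DD\setminus C)$, with $\chi_1=1$ near $I$ and $\chi=1$ near $\supp\chi_1$. The function $(1-\chi)v$ is flat near $I$. So it suffices to show that $\nabla(\chi v)$, extended by zero, lies in the closure of $\nabla\TT(I)$ in $L^2(\R^2\setminus I)$.

By (F2), every field orthogonal to $\nabla\TT(I)$ has the form $*\nabla w$ with $w\in L^{1,2}(\R^2\setminus I)$. Its scalar product with $\nabla(\chi v)$ is
$$
\int_D\{w,\chi v\}=\int_D\{\chi_1w,v\}+\int_D\{(1-\chi_1)w,\chi v\}.
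$$
The first integral vanishes by \eqref{eq:bracket} and \eqref{eq:weak}, because $\chi_1w\in V_C$ has zero trace. In the second we may multiply $(1-\chi_1)w$ by a function in $C_c^\infty(\DD\setminus C)$ equal to $1$ near $\supp\chi$. The product has compact support in $D$, so this integral vanishes by (F1).
\end{proof}

\subsection{Extension across the defect}

The potential may jump across $I$, and the stream function may jump across $C$. However, each of them is continuous across the other part of the defect.

\begin{lemma}\label{lem:extension}
The function $v$ extends to a continuous function in $W^{1,2}_{\loc}(\DD\setminus C)$ which is a limit in this space of functions that are flat near $I$. The extension satisfies $\nabla v=0$ a.e.\ on $I$, and it is constant on each component of $I$. The same holds for $u$, with $I$ and $C$ interchanged.
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\DD\setminus C)$ equal $1$ near $I$. Multiply by $\chi$ a sequence of functions that are flat near $I$ and approximate $v$, extend the products across $I$ by their local constants, and mollify. This gives a Cauchy sequence in $W^{1,2}_0(\DD)$. Adding $(1-\chi)v$, we obtain continuous functions $v_n$ on $\DD\setminus C$ that are flat near $I$. They converge to an extension of $v$, whose gradient vanishes a.e.\ on $I$. After passing to a subsequence, $\|v_n-v\|_{W^{1,2}(\DD\setminus C)}\leq2^{-n}$.

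Fix $x\in\DD\setminus C$. For a.e.\ small $r$, the functions $v_n$ converge to $v$ in $W^{1,2}(\partial B)$, and hence uniformly on $\partial B$, where $B=B(x,r)$. Let $M>\max_{\partial B}v$. For large $n$ the function $(v_n-M)_+\mathbf 1_B$ has compact support in $B$ and is flat near $I$. Its limit $\psi=(v-M)_+\mathbf 1_B$ therefore belongs to $W_0^{1,2}(B)$ and to $V_I$. By Lemma~\ref{lem:green},
$$
0=\int_D\{u,\psi\}=\int_{B\cap D\cap\{v>M\}}J_f.
$$
Hence $\nabla\psi=0$ a.e.\ in $B\cap D$. The same is true on $B\cap I$, and so $\psi=0$. Arguing in the same way from below, we find that the essential oscillation of $v$ in $B$ is at most
$$
\omega(r)=\int_{\partial B(x,r)}|\nabla v|.
$$
By the Cauchy--Schwarz inequality, $\omega(r)^2/r$ is integrable near $0$. The essential oscillation of $v$ in $B(x,r)$ thus tends to zero with $r$, for every $x$, and $v$ has a continuous representative.

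Let $S$ be a nondegenerate component of $I$, let $c_n$ be the constant value of $v_n$ on $S$, and let $x\in S$. Every small circle $\partial B(x,r)$ contains a point $x_r\in S$. For a.e.\ $r$, uniform convergence on this circle gives $v(x_r)=\lim_nc_n$. Letting $r\to0$, we get $v(x)=\lim_nc_n$, which does not depend on $x$.

The proof for $u$ is the same, using $\int_D\{\psi,v\}=0$ for $\psi\in V_C$ with zero trace.
\end{proof}

From now on, $u$ and $v$ denote these extensions.

\subsection{Univalence}

For finitely many cracks, the next lemma can be proved by following level lines, as in \cite{ADV,AR1}. Here we count preimages with Green's formula.

\begin{lemma}\label{lem:univalent}
If $g$ is simple, then $f$ is injective in $D$. In particular, the complex potentials of an admissible pair of currents form a univalent pair in $D$.
\end{lemma}

\begin{proof}
Let $a,b\in C_c(\R)$ be nonnegative, and let $\alpha,\beta$ be their primitives vanishing at $-\infty$. Then $\alpha(u)\in V_C$ and $\beta(v)\in V_I$. By Theorem~\ref{thm:stoilow} and Lemma~\ref{lem:green},
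$$
\int_{\R^2}a(s)b(t)N_f(s+it)\,ds\,dt=\int_D\{\alpha(u),\beta(v)\}=\int_{\partial\DD}\alpha(u)\,b(v)\,g.
$$
Let $\gamma$ be an arc with $g\geq0$ on $\gamma$ and $g\leq0$ outside $\gamma$. Since $0\leq\alpha\leq\int a$ and $b(v)g=(\beta(v))'$, the last integral is at most
$$
\Big(\int_\R a\Big)\int_\gamma(\beta(v))'\leq\Big(\int_\R a\Big)\Big(\int_\R b\Big).
$$
As $a$ and $b$ are arbitrary, $N_f\leq1$ a.e. If two points had the same image, then $N_f\geq2$ in an open set, because $f$ is open. Hence $f$ is injective.
\end{proof}

\section{Continuation of the potentials and proof of Theorems~\ref{thm:main} and \ref{thm:countable}}\label{sec:proofs}

We mark with a tilde the objects associated with the second defect. Let $G$ be the component of $D\cap\wt D$ that contains a collar, and put
$$
T=D\cap\partial G.
$$
The set $T$ is relatively closed in $D$ and is contained in $\wt K$.

\begin{lemma}\label{lem:continuation}
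If the two defects give the same measurement for a current, then $f-\wt f$ is constant in $G$.
\end{lemma}

\begin{proof}
After adding a constant, $u-\wt u$ has zero trace and zero conormal derivative on $\Gamma$. Extend it by zero, and $A$ by the identity, to a small disc centered on $\Gamma$. We obtain a weak solution that vanishes in an open set. By Theorem~\ref{thm:stoilow} it vanishes in the whole disc. Thus $f-\wt f$ is constant in an open subset of $G$, and by the same theorem it is constant in $G$.
\end{proof}

In this situation we normalize the complex potentials so that $f=\wt f$ in $G$.

\subsection{Proof of Theorem~\ref{thm:main}}

It is clear that (c) implies (a).

\begin{proof}[Proof that (a) implies (b)]
Let $(f^1,f^2)$ and $(\wt f^1,\wt f^2)$ be the univalent pairs given by Lemma~\ref{lem:univalent}. By Lemma~\ref{lem:continuation} they agree in $G$.

\emph{Step 1: $G=D\cap\wt D$, and this set is dense in $D$ and in $\wt D$.} Let $S\subset T$ be a continuum. It lies either in $\wt I$ or in $\wt C$. In the first case, Lemma~\ref{lem:extension} shows that $\wt{\mathbf v}$ is continuous near $S$ and constant on $S$. Since $\mathbf v=\wt{\mathbf v}$ in $G$ and $S\subset D\cap\overline G$, the map $\mathbf v$ is constant on $S$. In the second case $\mathbf u$ is constant on $S$. By Lemma~\ref{lem:lipschitz}, $S$ is a point.

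By (F3), $D\setminus T$ is connected and dense in $D$. The set $G$ is open and relatively closed in $D\setminus T$, so $G=D\setminus T$. Since $T\subset\wt K$, this gives $G=D\cap\wt D$. Density in $\wt D$ follows by symmetry.

\emph{Step 2: $\wt K\setminus K$ and $K\setminus\wt K$ have zero area.} By Step 1 and continuity, $v^1=\wt v^1$ in $D\setminus\wt C$. Hence $\nabla v^1=0$ a.e.\ on $\wt I\cap D$. Likewise $\nabla u^1=0$ a.e.\ on $\wt C\cap D$. Since $J_{f^1}>0$ a.e.\ in $D$, the set $\wt K\cap D$ has zero area. The other assertion is symmetric.

\emph{Step 3: extension of the univalent pair.} Consider the open set
$$
U=\DD\setminus(C\cup\wt I)\supset G.
$$
It is connected. Otherwise it would have a component $W$ disjoint from $G$. By Step 1, $W\subset K\cap\wt K\cap U=I\cap\wt C$. This is a compact subset of $U$, so $\partial W\subset U$, which is impossible for a component.

By Lemma~\ref{lem:extension}, the functions
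$$
F^j=\wt u^j+iv^j,\qquad j=1,2,
$$
are continuous and belong to $W^{1,2}_{\loc}(U)$. They agree with $f^j$ in $G$. By Step 2, almost every point of $U\setminus G$ lies in $I\cap\wt C$, where $\nabla\wt u^j=\nabla v^j=0$ a.e. Hence $F^1$ and $F^2$ are complex potentials in $U$. Their Jacobians are positive a.e., so $U\setminus G$ has zero area.

We claim that $(F^1,F^2)$ is a univalent pair in $U$. Suppose that $F^\theta(x)=F^\theta(y)$ with $\theta\neq0$ and $x\neq y$, and take disjoint discs $B_x,B_y\subset U$ around these points. The map $F^\theta$ is continuous and open, so $F^\theta(B_x\cap G)$ is open and dense in $F^\theta(B_x)$, and similarly for $y$. These two sets must meet in the nonempty open set $F^\theta(B_x)\cap F^\theta(B_y)$. This contradicts the injectivity of $f^\theta$ in $G$.

\emph{Step 4: conclusion.} Let $E$ be a compact subset of $I\setminus\wt I=I\cap U$. It has zero area by Step 3. It is totally disconnected, because $\mathbf v$ is injective in $U$ and constant on each component of $I$. By Lemma~\ref{lem:extension}, $v^1$ and $v^2$ are limits in $W^{1,2}_{\loc}(U)$ of functions that are flat near $E$. Lemma~\ref{lem:test} shows that $E$ is negligible.

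The same argument with $\wt{\mathbf u}$ applies to $\wt C\setminus C=\wt C\cap U$. The other two sets are treated by interchanging the defects.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Put $I_0=I\cap\wt I$, $C_0=C\cap\wt C$ and $D_0=\DD\setminus(I_0\cup C_0)$. The set
$$
Z=D_0\setminus D=(I\setminus\wt I)\cup(C\setminus\wt C)
$$
is relatively closed in $D_0$. It is negligible, since $I$ and $C$ are disjoint compact sets. In particular $Z$ has zero area and $D$ is dense in $D_0$, so $(I_0,C_0)$ is a defect. We show that it defines the same problem \eqref{eq:weak} as $(I,C)$. By symmetry, this proves (c).

Let $\varphi\in L^{1,2}(D)$ and $\psi\in C_c^\infty(D_0)$. By Lemma~\ref{lem:flatten}, $\psi$ is a limit in $W^{1,2}$ of functions whose gradients have compact support in $D$. By (F1), $\int\{\varphi,\psi\}=0$. Thus the field $\nabla\varphi$, defined a.e.\ in $D_0$, is closed there. In each disc $B\subset D_0$ it is the gradient of a function in $W^{1,2}(B)$. This function differs from $\varphi$ by a constant, because $B\setminus Z$ is connected. We may therefore identify $L^{1,2}(D)$ with $L^{1,2}(D_0)$.

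With this identification, clearly $V_C\subset V_{C_0}$. Conversely, let $\varphi\in L^{1,2}(D_0)$ be flat in an open neighborhood $N$ of $C_0$. Apply Lemma~\ref{lem:flatten} in $D_0$ to the set $C\setminus\wt C$ and its compact subset $C\setminus N$. The resulting functions $\varphi+\eta$ are flat near $C\setminus\wt C$. They are still flat near $C_0$, since $\eta$ has compact support in $D_0$. So they are flat near $C$, and $\varphi\in V_C$. Hence $V_C=V_{C_0}$.
\end{proof}

\subsection{Countably many components. Proof of Theorem~\ref{thm:countable}}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
By Lemma~\ref{lem:extension}, $\wt v$ is continuous in $\DD$, and the set $Y=\wt v(\wt I)$ is compact and countable. By Lemma~\ref{lem:continuation}, $v=\wt v$ in $D\cap\overline G$, and so $v(T)\subset Y$.

Suppose that $W=D\setminus\overline G$ is nonempty. Then $v(W)$ is open, and we can choose a nonnegative $b\in C_c^1(\R\setminus Y)$ that is positive at some point of $v(W)$. The function $b(v)$ vanishes near $T$, and $T\supset D\cap\partial W$. Hence
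$$
\varphi=\arctan(u)\,b(v)\,\mathbf 1_W
$$
belongs to $L^{1,2}(D)$ and vanishes in a collar. Since $C=\emptyset$, it is a test function in \eqref{eq:weak}. By \eqref{eq:bracket},
$$
0=\int_D\{\varphi,v\}=\int_W\frac{b(v)}{1+u^2}\,J_f>0,
$$
a contradiction.

Thus $G$ is dense in $D$, and $v=\wt v$ in $D$. It follows that $J_f=0$ a.e.\ on $\wt I\cap D$, so this set has zero area. The same holds for $I\cap\wt D$.
\end{proof}

\section{Cavities along a staircase and proof of Theorem~\ref{thm:example}}\label{sec:example}

We construct two conformal mappings of horizontal slit domains that agree near infinity. The potentials will be the real parts of their inverses. In this section $w=x+iy$ denotes the variable in the slit domains.

\subsection{The staircase}

A dyadic number $q\in(0,1)$ has generation $n=n(q)$ if it is an odd multiple of $2^{-n}$. Put
$$
s(y)=1+\sum_{q<y}3^{-n(q)},\qquad0\leq y\leq1,
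$$
so that $1\leq s\leq2$. Let $O$ be the interior of $\{0\leq y\leq1,\ |x|\leq s(y)\}$, and let $\Sigma=\partial O$, positively oriented. The \emph{steps} are the maximal open horizontal segments of $\Sigma$. At each dyadic height $q$ there are two of them, of length $3^{-n(q)}$, and we say that they have generation $n(q)$. The top and the bottom of $\Sigma$ are steps of generation $0$.

The jumps of $s$ in the interior of a dyadic interval of length $2^{-n}$ add up to $3^{-n}$. In particular $s(1)-s(y)\lesssim1-y$. Together with the monotonicity of $s$, this shows that $\Sigma$ is a chord-arc curve. By \cite{Tuk}, it is the image of a circle under a bi-Lipschitz homeomorphism of the plane.

Let $Z$ be the compact set obtained by removing the steps from $\Sigma$, and put $\delta(w)=\dist(w,Z)$. Note that $\delta\leq2$ on $\Sigma$. For $j=0,1$, let $\mathcal S_j$ be the family of steps whose generation is congruent to $j$ modulo $2$. For $S\in\mathcal S_j$ we set $\sigma_S=(-1)^j$ if $O$ lies above $S$, and $\sigma_S=-(-1)^j$ if $O$ lies below $S$.

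The function equal to $\sigma_S\delta$ on each step $S$, and to $0$ on $Z$, is $1$-Lipschitz for the arc length of $\Sigma$. It therefore extends to a Lipschitz function $\zeta$ on $\C$, supported in $\{\delta\leq4\}$. The function $\Phi_0=i\delta^3\zeta$ satisfies
\begin{equation}\label{eq:phi0}
|\Phi_0|\lesssim\delta^4,\qquad|\nabla\Phi_0|\lesssim\delta^3,\qquad\Phi_0=i\sigma_S\delta^4\text{ on each step }S.
\end{equation}

\subsection{Approximation by a series with small slits}

Let $\kappa$ be a small negative power of $2$. For $k\geq0$ put
$$
t_k=4^{1-k},\qquad d_k=\kappa t_k^2,\qquad r_k=\kappa t_kd_k,\qquad L_k=\{t_{k+1}\leq\delta\leq2t_k\}.
$$
Let $\QQ_k$ be the family of squares of the grid $d_k\mathbb Z^2$ that meet $L_k$. For $Q\in\QQ_k$ with center $c_Q$, we write $r_Q=r_k$, and we call $[c_Q-2r_Q,c_Q+2r_Q]$ the \emph{slit} of $Q$. The slits accumulate only on $Z$.

If $\kappa$ is small and $Q\in\QQ_k$, then
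\begin{equation}\label{eq:separation}
|w-c_Q|\geq d_k/32\quad\text{for every $w$ on $\Sigma$ or on another slit.}
\end{equation}
This is clear for slits from $\QQ_k$ and from $\QQ_l$ with $|l-k|\geq2$. For $l=k\pm1$, the heights differ by at least $d_{k+1}/2=d_k/32$. Finally, a point of $\Sigma$ within distance $d_k$ of $c_Q$ lies on a step of length at least $t_{k+1}$. The height of such a step is a multiple of $d_k$, whereas the height of $c_Q$ is an odd multiple of $d_k/2$.

Outside the slit of $Q$, define the holomorphic function $\phi_Q=1/J$ by
$$
w-c_Q=J+r_Q^2/J,\qquad|J|>r_Q.
$$
For $|w-c_Q|\geq4r_Q$ and $m=0,1,2$ we have
$$
|\phi_Q^{(m)}(w)|\lesssim|w-c_Q|^{-1-m},\qquad\Big|\phi_Q(w)-\frac1{w-c_Q}\Big|\lesssim\frac{r_Q^2}{|w-c_Q|^3}.
$$
Moreover, summing over the squares $Q\in\QQ_k$ with $|w-c_Q|\geq d_k/32$,
\begin{equation}\label{eq:sums}
\sum_Q|w-c_Q|^{-2}\lesssim d_k^{-2}\log\frac1{d_k},\qquad\sum_Q|w-c_Q|^{-3}\lesssim d_k^{-3}.
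\end{equation}

The next lemma is in the spirit of Wolff's series of simple fractions \cite{Wol}.

\begin{lemma}\label{lem:series}
If $\kappa$ is small enough, there are numbers $a_Q\in\C$ with $|a_Q|\lesssim_\kappa r_Q^2$ and with the following properties. The series $\Phi=\sum_Qa_Q\phi_Q$ and its first two termwise derivatives converge absolutely and uniformly on $\Sigma$, and
\begin{equation}\label{eq:approx}
|\Phi-\Phi_0|\leq\delta^4/10\quad\text{on }\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq\chi_k\leq1$ be a $t_k^{-1}$-Lipschitz function equal to $1$ on $\{\delta\leq t_k\}$ and to $0$ on $\{\delta\geq2t_k\}$. Starting from $E_{-1}=0$, define successively
\begin{gather*}
\Psi_k=(\chi_k-\chi_{k+1})\Phi_0+\chi_{k+1}E_{k-1},\\
a_Q=\frac1\pi\int_Q\bar\partial\Psi_k\quad(Q\in\QQ_k),\qquad E_k=\Psi_k-\sum_{Q\in\QQ_k}a_Q\phi_Q.
\end{gather*}
By induction, $\Psi_k$ is Lipschitz with compact support, $\bar\partial\Psi_k$ is supported in $L_k$, and $E_k$ is holomorphic in $\{\delta<0.9\,t_{k+1}\}$, which contains $\supp\chi_{k+2}$.

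Let $m_k=\|\bar\partial\Psi_k\|_\infty$. For $w\in\Sigma\cup\supp\chi_{k+2}$, the Cauchy--Pompeiu formula and \eqref{eq:sums} give
\begin{align*}
|E_k(w)|&\leq\frac{m_k}\pi\sum_{Q\in\QQ_k}\int_Q\Big|\frac1{w-z}-\phi_Q(w)\Big|\,d^2z\\
&\lesssim m_k\sum_{Q\in\QQ_k}\frac{d_k^3}{|w-c_Q|^2}\lesssim m_kd_k^{1/2}=\kappa^{1/2}t_km_k.
\end{align*}
By \eqref{eq:phi0} we deduce that $m_k\lesssim t_k^3+\kappa^{1/2}m_{k-1}$, where $m_{-1}=0$. For small $\kappa$ it follows that
$$
m_k\lesssim t_k^3\qquad\text{and}\qquad|E_k|\lesssim\kappa^{1/2}t_k^4\text{ on }\Sigma,
$$
with constants independent of $\kappa$. In particular $|a_Q|\lesssim t_k^3d_k^2\lesssim_\kappa r_Q^2$ for $Q\in\QQ_k$. By \eqref{eq:sums}, on $\Sigma$ we have
$$
\sum_{Q\in\QQ_k}|a_Q\phi_Q^{(m)}|\lesssim t_k^3d_k^{-1}=\kappa^{-1}t_k,\qquad m=0,1,2.
$$
This proves the convergence. Summing $\Psi_k-E_k$ over $k$, we obtain on $\Sigma$
$$
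\Phi=\Phi_0-\sum_{k\geq0}(1-\chi_{k+2})E_k.
$$
Only the terms with $t_{k+2}<\delta$ contribute. Hence $|\Phi-\Phi_0|\lesssim\kappa^{1/2}\delta^4$, and \eqref{eq:approx} holds for small $\kappa$.
\end{proof}

By \eqref{eq:separation} and \eqref{eq:sums}, we can fix $\kappa$ so small that, in addition,
\begin{equation}\label{eq:small}
\sum_Qr_Q^2|\phi_Q'(w)|\leq\frac1{20}
\end{equation}
for $w$ on $\Sigma$ or on a slit, where in the second case the term of that slit is omitted. Indeed, the sum is at most a constant times $\sum_k\kappa^2t_k^2\log(1/d_k)$.

\subsection{The two conformal mappings}

For $j=0,1$, let $W_j$ be the complement of the union of $Z$, all the slits, and the steps in $\mathcal S_j$. It is a domain: the slits do not disconnect either side of $\Sigma$, and the two sides are joined through the steps in $\mathcal S_{1-j}$.

By Lemma~\ref{lem:series}, the restriction of $\Phi$ to a step $S$ has second derivative $\lesssim_\kappa1$. By \eqref{eq:phi0} and \eqref{eq:approx}, it vanishes at the endpoints together with its first derivative. The Cauchy integral of an $M$-Lipschitz function on a line, supported in a segment of length $\ell$, is bounded by a constant times $M\ell$. Therefore
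$$
\mathcal C_S(w)=\frac1{2\pi i}\int_S\frac{\Phi(z)}{z-w}\,dz
$$
satisfies, after an integration by parts,
\begin{equation}\label{eq:cauchy}
|\mathcal C_S|+|\mathcal C_S'|\lesssim_\kappa\operatorname{length}(S)\quad\text{in }\C\setminus\overline S.
\end{equation}
These bounds are summable over the steps.

Let $\Phi_O$ be the part of the series $\Phi$ that corresponds to the slits contained in $O$. For a small $\varepsilon>0$, define the holomorphic functions
\begin{align*}
h_0(w)&=w-\sum_Qr_Q^2\phi_Q+\varepsilon\Phi_O+\varepsilon\sum_{S\in\mathcal S_0}\mathcal C_S\quad\text{in }W_0,\\
h_1(w)&=w-\sum_Qr_Q^2\phi_Q-\varepsilon\sum_{S\in\mathcal S_1}\mathcal C_S\quad\text{in }W_1.
\end{align*}
The series converge locally uniformly, because $\sum_Qr_Q^2<\infty$. Moreover $h_j(w)-w\to0$ as $w\to\infty$.

Since $\Phi=0$ on $Z$, the sum of all the $\mathcal C_S$ is the Cauchy integral of $\Phi$ over $\Sigma$. By Cauchy's formula, applied term by term, it equals $-\Phi_O$ outside $\overline O$. Thus
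\begin{equation}\label{eq:agree}
h_0=h_1\quad\text{in }W_0\setminus\overline O=W_1\setminus\overline O.
\end{equation}

\begin{lemma}\label{lem:conformal}
If $\varepsilon$ is small enough, $h_0$ and $h_1$ are injective. If $K_j=\C\setminus h_j(W_j)$, then $K_0\setminus K_1$ and $K_1\setminus K_0$ have interior points.
\end{lemma}

\begin{proof}
Let $h$ be obtained from $h_j$ by keeping only the terms of finitely many squares and steps. It is holomorphic outside finitely many disjoint segments, and it is continuous up to each of their sides. We claim that, going counterclockwise around any of these segments, $h$ traces a positively oriented Jordan curve. The choice of $\varepsilon$ below is possible by \eqref{eq:small}, \eqref{eq:cauchy} and $|a_Q|\lesssim_\kappa r_Q^2$, and it does not depend on the truncation.

Around the slit of $Q$, parametrized by $|J|=r_Q$, we have
$$
h=c_Q+J+a/J+R(w),
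$$
where $|a|\leq r_Q^2/10$ and $R$ is $\frac1{10}$-Lipschitz on the slit. Hence $h-J$ is a $\frac3{10}$-Lipschitz function of $J$ on this circle, and the claim follows.

On the upper and lower sides of a step $S\in\mathcal S_j$, the boundary values are $h_\pm(w)=w+R_\pm(w)$, with $R_\pm$ both $\frac1{10}$-Lipschitz. They trace two graphs of slope at most $1/9$. By Plemelj's formula, the choice of $\sigma_S$, \eqref{eq:phi0} and \eqref{eq:approx},
$$
h_+-h_-=\varepsilon\sigma_S\Phi,\qquad|\sigma_S\Phi-i\delta^4|\leq\delta^4/10.
$$
So the two graphs have the same endpoints, and elsewhere the first lies strictly above the second. This proves the claim.

By the argument principle, the number of preimages under $h$ of a point off these curves is one minus the sum of their winding numbers around it. Since $h$ is open, it is injective, and it omits the interiors of the curves. By Hurwitz's theorem, $h_j$ is injective in $W_j$.

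Fix $S\in\mathcal S_j$. The description of the two graphs also applies to $h_j$, and they are the uniform limits of the graphs of the truncations. By Hurwitz's theorem again, the open region between them is contained in $K_j$. By \eqref{eq:agree}, the graph that corresponds to the outer side of $S$ is $h_{1-j}(S)$. It lies in the open set $h_{1-j}(W_{1-j})$, because $S\subset W_{1-j}$. Hence $K_j\setminus K_{1-j}$ has interior points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

It remains to verify the Neumann condition. This is not automatic, since almost every horizontal line through $O$ meets $Z$.

\begin{lemma}\label{lem:neumann}
If $\psi\in L^{1,2}(W_j)$ vanishes near infinity, then $\int_{W_j}\partial_x\psi=0$.
\end{lemma}

\begin{proof}
We first remove the slits. By \eqref{eq:separation}, the discs $B_Q=B(c_Q,8r_Q)$ are pairwise disjoint and miss $\Sigma$. Let $\chi_Q\in C_c^\infty(B_Q)$ equal $1$ on $\frac12B_Q$, with $|\nabla\chi_Q|\lesssim1/r_Q$. Let $\mu_Q$ be the mean of $\psi$ on $B_Q\setminus\frac12B_Q$, and put $\psi_Q=\chi_Q(\psi-\mu_Q)$.

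By Poincar\'e's inequality on this annulus, $\|\nabla\psi_Q\|_{L^2}\lesssim\|\nabla\psi\|_{L^2(B_Q)}$. Moreover $\int\partial_x\psi_Q=0$, because almost every horizontal line misses the slit. After subtracting $\sum_Q\psi_Q$, we may thus assume that $\psi$ is of class $W^{1,2}$ on each side of $\Sigma$.

Let $\tau$ be the difference of the inner and outer traces of $\psi$. It vanishes on the steps in $\mathcal S_{1-j}$, and by the trace theorem
$$
\int_\Sigma\int_\Sigma\frac{|\tau(w)-\tau(z)|^2}{|w-z|^2}\,|dz|\,|dw|<\infty.
$$
Let $w\in Z$ have non-dyadic height, which excludes only countably many points. For each $n\geq1$, the dyadic interval of length $2^{-n}$ containing this height has an endpoint of generation $n$. Hence some step of generation $n$ lies entirely within distance $\lesssim2^{-n}$ of $w$. Consequently, for all $n\geq1$ congruent to $1-j$ modulo $2$,
$$
\sum_{S\in\mathcal S_{1-j}}\int_S\frac{|dz|}{|w-z|^2}\gtrsim\Big(\frac43\Big)^n.
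$$
The left-hand side is therefore infinite, and so $\tau=0$ on $Z$, a.e.\ for arc length. By the Gauss--Green formula,
$$
\int_{W_j}\partial_x\psi=\int_\Sigma\tau\,\nu_x\,|dw|=0,
$$
since the horizontal component $\nu_x$ of the outer normal vanishes on the steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The sets $K_0$ and $K_1$ are compact and have connected complements. Let $B=B(0,R)$ with $R$ large. Then $D_j=B\setminus K_j$ is connected. The function $u_j=\real h_j^{-1}$ is harmonic in $D_j$, and it belongs to $L^{1,2}(D_j)$ because $h_j^{-1}(D_j)$ is bounded. By \eqref{eq:agree}, $u_0=u_1$ near $\partial B$. Let $g$ be their common normal derivative on $\partial B$.

Let $\varphi\in L^{1,2}(D_j)$ vanish near $\partial B$, and extend it by zero outside $B$. By conformal invariance and Lemma~\ref{lem:neumann},
$$
\int_{D_j}\nabla u_j\cdot\nabla\varphi=\int_{W_j}\partial_x(\varphi\circ h_j)=0.
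$$
For $\varphi$ supported near $\partial B$, Green's formula gives $\int\nabla u_j\cdot\nabla\varphi=\int_{\partial B}g\varphi$. Hence $u_j$ is the potential of $g$ for the defect $(K_j,\emptyset)$ in $B$.

Finally, we rescale $B$ to $\DD$. As $R\to\infty$, the functions $R^{-1}u_j(Rz)$ converge to $\real z$, with all their derivatives, near $\partial\DD$. For large $R$ the rescaled current is thus $C^1$-close to $\cos t$, and so it is simple. By Lemma~\ref{lem:conformal}, the sets $I=R^{-1}K_0$ and $\wt I=R^{-1}K_1$ have the required properties.
\end{proof}

\end{document}
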